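\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Gradient and Hamiltonian decomposition of dynamical systems on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of neural dynamics are often written as the sum of a gradient flow and a Hamiltonian flow. We determine all vector fields of this form on a closed connected symplectic manifold, with the symplectic structure prescribed and the metric free. They are the Hamiltonian fields and the fields that do not preserve the phase volume. We also prove a version with boundary, in which the numbers of critical points of the potential are prescribed, and apply it to a network of excitatory and inhibitory neurons.

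\noindent\textbf{keywords}: gradient dynamical system, Hamiltonian dynamical system, Lyapunov function, neural network.
\end{abstract}

\section{Introduction and formulation of the problem}

In continuous models of neural networks, symmetric synaptic connections produce relaxation and antisymmetric ones produce oscillation. This led Prykarpatsky and Gafiychuk \cite{PG} to ask when a dynamical system $du/dt=K(u)$ on a manifold $M$ admits a representation
\begin{equation}
K=-\grad_g V+X_H. \label{dec}
\end{equation}
Here $g$ is a Riemannian metric, $V$ and $H$ are functions, and $X_H$ is the Hamiltonian field of $H$ for a Poisson structure. They considered invertible, that is symplectic, structures and derived linear partial differential equations for the unknown data. The representation exists if those equations are compatible, but the fields for which this happens were not determined.

Roels \cite{R} obtained (\ref{dec}) locally on surfaces. On a closed surface, Hodge theory gives it globally up to a harmonic remainder. In even dimension $d$, the decomposition of Vilela Mendes and Duarte \cite{MD1} uses up to $d-1$ Hamiltonian terms, and they obtained a single term for a class of Cohen--Grossberg networks \cite{MD2}. The case where $H=0$ and $V$ is given is treated in \cite{BCF,BM}. For linear systems, Damm and Fassbender \cite{DF} showed that a matrix of negative trace can be made stable by adding a Hamiltonian matrix.

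We solve the global problem on closed manifolds, with one Hamiltonian term and with the symplectic form given in advance. All objects below are $C^\infty$. The manifold $(M,\omega)$ is symplectic of dimension $2n$, $i_{X_H}\omega=dH$, and divergences, fluxes and integrals refer to the volume $\omega^n$.

\begin{theorem}\label{closed}
Let $(M,\omega)$ be closed and connected. A vector field $K$ has a representation (\ref{dec}) if and only if $K$ is Hamiltonian or $\dv K\not\equiv0$. In the second case $V$ can be chosen to be a Morse function with exactly one local minimum and one local maximum.
\end{theorem}

So a nonzero divergence at one point suffices, whatever the dynamics elsewhere. If the symplectic form may be chosen too, as in \cite{PG}, no condition remains.

\begin{corollary}
Every vector field on a closed connected symplectic manifold $(M,\omega)$ has a representation (\ref{dec}) with respect to some symplectic form arbitrarily $C^\infty$-close to $\omega$.
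\end{corollary}

Both statements follow from a result with boundary. Let $M$ be compact and connected with $\partial M\neq\emptyset$. Call a Morse function $V_0:M\to[0,2n]$ \emph{ordered} if $\partial M=V_0^{-1}(2n)$ is a regular level, every critical point of index $k$ has value $k$, and exactly one critical point has index $0$. Such functions exist \cite[\S\S4, 8]{Mi}. By uniqueness of collars, $V_0$ can be made to agree near $\partial M$ with any function that equals $2n$ on $\partial M$ and has positive outward derivative there.

\begin{theorem}\label{bdry}
Let $(M,\omega)$ be compact and connected, and let $K$ point strictly inward along $\partial M\ne\emptyset$. If $n\ge2$, assume that $L_K\omega$ is not a constant multiple of $\omega$. Let $V_0$ be an ordered Morse function. Then (\ref{dec}) holds with $H=0$ near $\partial M$ and with a Morse function $V$ that equals $V_0$ near $\partial M$ and has as many critical points of each index as $V_0$.
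\end{theorem}

The proof first finds a function through whose levels the total flux of $K$ has the right sign. It then redistributes the flux along the levels by thin symplectic deformations. Making a $1$-form positive along a flow by adding an exact form is a theme of Sullivan \cite{S}. Solving a relaxed inequality first is in the spirit of Gromov \cite{G}, and Honda and Huang \cite{HH} use local plugs to produce gradient-like dynamics in contact topology. The deformations needed here are constructed explicitly in Section 2. Section 3 applies the result to the network of \cite{PG}.

\section{Symplectic structure analysis}

\subsection{Reduction to an inequality}

Put
\[
Z=-K,\qquad \rho=\dv Z,\qquad \alpha=i_K\omega,\qquad \beta=d\alpha=L_K\omega .
\]
Then $ZV=\alpha(X_V)$ for every function $V$. Replacing $\alpha$ by $\alpha+dh$ replaces $Z$ by $Z-X_h$ and changes neither $\beta$ nor $\rho$.

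The first lemma recovers the metric. It is a smooth version of the criterion of Brooks and Maas \cite{BM}, and the matrices in its proof are those of the first step of their construction.

\begin{lemma}\label{metric}
Let $V$ be a Morse function with $ZV>0$ off its critical points. Suppose that each critical point $p$ is interior, that $Z(p)=0$, and that in some basis $DZ(p)$ and the Hessian of $V$ are diagonal, with corresponding entries of the same sign. Then $Z=\grad_gV$ for some metric $g$.
\end{lemma}

\begin{proof}
The condition $g(Z,\cdot)=dV$ is preserved by partitions of unity, so it is local. Near a regular point, make $Z$ orthogonal to $\ker dV$ with $g(Z,Z)=ZV$.

Near $p$ take a chart adapted to the given basis. The components $y_i$ of $Z$ are also local coordinates. By Taylor's formula the column of partial derivatives of $V$ equals $Sy+\sum c_{ijk}(y)y_iy_je_k$, with $S$ positive diagonal and $c_{ijk}$ smooth. The symmetric matrix
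\[
S_{ijk}=\tfrac12\bigl[y_j(e_ke_i^T+e_ie_k^T)+y_i(e_ke_j^T+e_je_k^T)-y_k(e_ie_j^T+e_je_i^T)\bigr]
\]
vanishes at $p$ and satisfies $S_{ijk}y=y_iy_je_k$. Take $g=S+\sum c_{ijk}S_{ijk}$.
\end{proof}

For $n=1$ let $G$ be the interior of $M$. For $n\ge2$ let $G$ be the open set of interior points $p$ at which $\beta_p$ is not a multiple of $\omega_p$. If $n=1$, or if $\beta$ is not a constant multiple of $\omega$, then
\begin{equation}
G\text{ meets each of the sets }\{\rho>0\},\ \{\rho<0\}\text{ that is nonempty.} \label{meet}
\end{equation}
Indeed, suppose that $n\ge2$ and $G$ misses $\{\rho>0\}\neq\emptyset$. On this set $\beta=-(\rho/n)\omega$, so $d\rho\wedge\omega=0$ and $d\rho=0$. The set where $\rho$ is maximal is then open and closed. Hence $\rho$ is constant and $\beta=-(\rho/n)\omega$ on $M$, a contradiction. The other sign is treated in the same way.

\begin{lemma}\label{linear}
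Let $p\in G$, and let $\lambda_1,\dots,\lambda_{2n}$ be real numbers with sum $\rho(p)$. There is a function $h$, supported arbitrarily near $p$, such that $Z-X_h$ vanishes at $p$ and its linearization has eigenvalues $\lambda_1,\dots,\lambda_{2n}$.
\end{lemma}

\begin{proof}
In a Darboux chart, a polynomial Hamiltonian of degree at most two removes $Z(p)$ and adds any element of $\mathfrak{sp}(2n)$ to $DZ(p)$. So we may assume that $E=DZ(p)$ satisfies $\omega(Ex,y)=\omega(x,Ey)$. Then $\beta_p=-2\omega(E\cdot,\cdot)$, and $E$ is not scalar if $n\ge2$.

We use the block triangular form of such matrices (cf.\ \cite{VL}). Since $\omega(E^kx,x)=0$ for all $k$, every cyclic subspace of $E$ is isotropic. A maximal invariant isotropic subspace $L$ is therefore Lagrangian: otherwise we could add to it the cyclic subspace of a vector in $L^\omega\setminus L$. If $n\ge2$, choose $L$ to contain a nonzero vector that is not an eigenvector. In a symplectic basis extending any basis of $L$,
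\[
E=\begin{pmatrix}B&C\\0&B^T\end{pmatrix},
\]
and $B$ is not scalar if $n\ge2$.

By Fillmore's theorem \cite{F}, a nonscalar real matrix is similar to a matrix with any prescribed real diagonal of the same trace. We can thus arrange $2B_{ii}=\lambda_i+\lambda_{n+i}$, which is automatic for $n=1$. Write $2B=B_++B_-$, with $B_+$ upper triangular with diagonal $\lambda_1,\dots,\lambda_n$ and $B_-$ lower triangular with diagonal $\lambda_{n+1},\dots,\lambda_{2n}$. Put $Y=B_+-B$. Adding $\operatorname{diag}(Y,-Y^T)\in\mathfrak{sp}(2n)$ turns the diagonal blocks into $B_+$ and $B_-^T$. Finally, cut off the Hamiltonian.
\end{proof}

\subsection{A potential with positive flux}

Until Section 2.5 we assume the hypotheses of Theorem \ref{bdry}. For a Morse function $V$, let $\Omega$ be the interior of $M$ with the critical points removed, and put $\Sigma_c=\Omega\cap\{V=c\}$. The flux of $Z$ through $\Sigma_c$ is $\int_{\Sigma_c}(ZV)\,\sigma$, where $\omega^n=dV\wedge\sigma$. It is finite at critical levels too, since these have finite area.

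If $V$ is ordered, then $\Sigma_c$ is connected for $0<c<2n-1$. Indeed, the first levels are spheres. At a critical value $k\le 2n-2$, the set $\Sigma_k$ is diffeomorphic to the preceding level with spheres of codimension $2n-k\ge2$ removed, and also to a dense subset of the following level. Above the value $2n-1$ the levels form a collar of $\partial M$. The set $\Sigma_{2n-1}$ is diffeomorphic to $\partial M$ with finitely many points removed.

\begin{lemma}\label{flux}
After adding to $Z$ the field of a Hamiltonian that vanishes near $\partial M$, one can find a function $V=V_0\circ\psi$, where $\psi$ is a diffeomorphism equal to the identity near $\partial M$, such that
\begin{itemize}
\item[(a)] the conditions of Lemma \ref{metric} at the critical points hold;
\item[(b)] the flux of $Z$ through every component of every $\Sigma_c$, $0<c<2n$, is positive.
\end{itemize}
\end{lemma}

\begin{proof}
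Let $q_0,\dots,q_s$ be the critical points of $V_0$, with $q_0$ the minimum. Take disjoint closed balls $B_i'$ about them in Morse charts, with $B'_0=\{V_0\le v_-\}$ and $v_-<1/2$.

Since $Z$ points outward, $\int\rho>0$. By (\ref{meet}) we can choose distinct points $p_0,\dots,p_s\in G$ with $\rho(p_0)>0$. By Lemma \ref{linear} we may assume that $p_i$ is a zero of $Z$ with distinct nonzero real eigenvalues, the number of negative ones being the index of $q_i$. Near each $p_i$ use coordinates $x$ that diagonalize $DZ(p_i)$.

Choose a closed coordinate ball $B_0$ about $p_0$ on which $\rho>0$ and, off the centre, $Z|x|^2>0$. Choose a collar $N=\{V_0\ge v_+\}$, with $v_+>2n-1$, on which $ZV_0>0$ and which misses $B_0$ and all $p_i$ and $B_i'$. Let $m>0$ be the least of the fluxes through $\partial B_0$ and through the components of $\{V_0=v_+\}$. Put $R=M\setminus(B_0\cup N)$.

In $R$ choose small coordinate balls $B_1,\dots,B_s$ about $p_1,\dots,p_s$, and finitely many further closed balls, on each of which $\rho$ has a strict sign. Choose all these balls disjoint, and so that the further balls carry all but less than $m$ of $\int_R|\rho|$.

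By the disc theorem \cite[Ch.~8]{Hi}, two finite families of disjoint, orientation preserving embeddings of a ball in a connected oriented manifold of dimension at least two are related by a compactly supported diffeomorphism. So there is a diffeomorphism $\psi$, the identity on $N$, with the following properties. It maps each $B_i$ onto $B_i'$ by a homothety, after the coordinates have been ordered to match the signs and, if necessary, one has been reflected. It maps the further balls with $\rho>0$ into $\{V_0<1/2\}$, and those with $\rho<0$ into $\{V_0>1/2\}$. Then $V=V_0\circ\psi$ satisfies (a), and with $\rho^\pm=\max(\pm\rho,0)$,
\begin{equation}
\int_{R\cap\{V\le1/2\}}\rho^-+\int_{R\cap\{V\ge1/2\}}\rho^+<m. \label{mass}
\end{equation}

For $c\le v_-$ and $c\ge v_+$ we have $ZV>0$ on $\Sigma_c$. For $v_-\le c\le1/2$, the divergence theorem on $\{v_-\le V\le c\}$ and (\ref{mass}) give a positive flux. For a regular value $c\in[1/2,v_+]$, each component of $\Sigma_c$ is the whole lower boundary of a component of $\{c\le V\le v_+\}$ whose upper boundary is nonempty. Its flux is therefore at least $m-\int_{R\cap\{V\ge1/2\}}\rho^+>0$. This bound passes to the critical levels as a limit from above. This proves (b), except for the level $c=1$ when $n=1$.

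In that remaining case, assume that there are saddles. The level $\Gamma=\{V=1\}$ is a graph. Orient its edges by $X_V$, so that the flux through an edge $e$ is $\ell(e)=\int_e\alpha$. Capping $\partial M$ with discs gives a closed surface $\widehat M$, and $\Gamma$ is the $1$-skeleton of a cell decomposition of it. There is one lower face, and there is one upper face for each component of $\partial M$. Each edge borders the lower face and exactly one upper face.

By the bound above, the sum of $\ell$ over the edges of an upper face is positive. Let $\ell_0(e)>0$ be the mean of $\ell$ over the edges of the upper face bordering $e$. Then $\ell-\ell_0$ vanishes on the boundary of every face, so it is a cocycle. We make its class small by moving $\Gamma$.

Take simple closed curves in $R\setminus\bigcup B_i$ that form a basis of $H_1(\widehat M)$ and each meet $\{\rho\ne0\}$. Let $\gamma$ be one of them, made transverse to $\Gamma$. By Stokes' theorem it has arbitrarily close disjoint parallel copies $\gamma'$ for which $\delta=\int_\gamma\alpha-\int_{\gamma'}\alpha$ is nonzero and arbitrarily small. Let $T$ consist of $k$ Dehn twists in an annulus about $\gamma$ and $k$ opposite twists in an annulus about $\gamma'$, where $k\in\mathbb Z$. With a suitable sign convention, as the widths of the annuli tend to zero,
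\[
\int_{T(e)}\alpha\longrightarrow \ell(e)+k\delta\,(e\cdot\gamma).
\]
Choose $\delta$, then $k$, then the widths. Replacing $V$ by $V\circ T^{-1}$ then adds to $\ell$ any desired real multiple of the cocycle $e\mapsto e\cdot\gamma$, with arbitrarily small error. This preserves (a) and, for thin annuli, (\ref{mass}). Also $T$ is isotopic to the identity.

The intersection cocycles span $H^1(\widehat M;\R)$. After treating the curves in turn, $\ell$ therefore differs from $\ell_0$ by a coboundary and an arbitrarily small cochain. Hence $\int_e(\alpha+dh)>0$ for all $e$, for some $h$ that is supported in $\bigcup_{i\ge1}B_i$ and constant near each saddle. Adding $dh$ affects neither (a) nor the fluxes through closed curves.
\end{proof}

Fix these $Z$ and $V$. By (a), $ZV>0$ in a punctured neighbourhood of each critical point. Also $ZV>0$ near $\partial M$.

\begin{lemma}\label{relax}
There is a compactly supported vector field $\xi$ on $\Omega$ with $\xi V=0$ and
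\begin{equation}
\alpha(X_V)+\dv\xi>0\quad\text{on }\Omega. \label{rel}
\end{equation}
\end{lemma}

\begin{proof}
Put $F=\alpha(X_V)$ and fix $c\in(0,2n)$. On each of the finitely many components of $\Sigma_c$, the function $F$ has positive integral and is positive outside a compact set. Take a compactly supported cutoff $0\le\chi\le1$ equal to $1$ on a sufficiently large compact set. For a suitable constant $\kappa>0$, the function $F_1=(1-\chi)F+\kappa\chi$ is positive and has the same integral as $F$.

By de Rham's theorem with compact supports, $F_1-F=\dv_\sigma\xi_c$ for a compactly supported field $\xi_c$ on $\Sigma_c$. Extend $\xi_c$ to a compactly supported field on $\Omega$ tangent to the levels. For such fields $\dv=\dv_\sigma$. The subset of $\Omega$ where $F+\dv\xi_c\le0$ is compact and misses $\Sigma_c$, so it misses all nearby levels. For $c=0$ and $c=2n$ the same holds with $\xi_c=0$.

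Now put $\xi=\sum\chi_j(V)\xi_{c_j}$ for a suitable finite partition of unity $\chi_j$ on $[0,2n]$. Since $\xi_{c_j}V=0$, we have $\dv\xi=\sum\chi_j(V)\dv\xi_{c_j}$, and (\ref{rel}) follows.
\end{proof}

If $n=1$, then $\xi=hX_V$ and $\dv\xi=dh(X_V)$, so Lemma \ref{metric} already gives Theorem \ref{bdry}. For $n\ge2$ we must also realize the components of $\xi$ transverse to the orbits of $X_V$.

\subsection{Localization of the correction}

Let $n\ge2$, and let $\varphi^t$ be the flow of $X_V$. It is complete on $\Omega$. For functions on $\Omega$, write $f\sim f'$ if $f-f'=X_Vh$ with $h\in C_c^\infty(\Omega)$. Integrating $\frac{d}{dt}(f\circ\varphi^t)=X_V(f\circ\varphi^t)$ gives
\begin{equation}
f\sim f\circ\varphi^T,\qquad f\sim\int_0^1f\circ\varphi^t\,dt\qquad(f\in C_c^\infty(\Omega)). \label{cob}
\end{equation}

A \emph{modification} of $\alpha$ is a form $\Phi^*\alpha+dh$, where the symplectomorphism $\Phi$ and the function $h$ have compact support in $\Omega$. A modification of a modification is again one.

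Call a tangent vector $w$ \emph{oblique} for $\alpha$ if $i_wd\alpha$ and $i_w\omega$ are linearly independent. This condition is open, and it is unchanged by rescaling $w$ or adding an exact form to $\alpha$. Oblique vectors exist at every point of $G$. Call an orbit of a vector field \emph{active} if its velocity is oblique somewhere.

\begin{lemma}\label{transport}
There is a modification of $\alpha$ that satisfies (\ref{rel}) with the same $V$ and $\xi$, and for which every orbit of $X_V$ meeting $\supp\xi$ is active.
\end{lemma}

\begin{proof}
\emph{Auxiliary functions.} Let $p\in\supp\xi$. Since $\Omega$ is connected, it contains an embedded arc $\gamma$ that leaves $p$ transversally to the level of $V$ and ends with an oblique velocity. Choose $\tau\in C_c^\infty(\Omega)$ with $\tau=2$ and $d\tau=\omega(\dot\gamma,\cdot)$ along $\gamma$. Then $\gamma$ is an orbit segment of $X_\tau$, and $X_V\tau(p)\ne0$.

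By compactness we obtain compact sets $C_1,\dots,C_r$ covering $\supp\xi$ and functions $\tau_1,\dots,\tau_r$ such that:
\begin{itemize}
\item $\{\tau_k\ge1\}$ is a compact subset of $\Omega$;
\item $\tau_k>1$ and $X_V\tau_k\ne0$ on $C_k$;
\item every orbit of $X_{\tau_k}$ through $C_k$ is active.
\end{itemize}
These properties survive small perturbations.

For a fixed field $X$, the equations $X\tau=\dots=X^{2n+1}\tau=0$ define a submanifold of codimension $2n+1$ in the jet space over $\{X\ne0\}$. By Thom's transversality theorem \cite[Ch.~3]{Hi}, the jet of a generic $\tau$ avoids it. Such a $\tau$ takes each value only finitely often on each compact segment of a nonconstant orbit of $X$. Perturbing $\tau_r,\dots,\tau_1$ in this order, we give each $\tau_k$ this \emph{finiteness property} for $X_V$ and for all $X_{\tau_j}$ with $j>k$.

\emph{Induction.} We show that for $k=0,\dots,r$ there is a modification satisfying (\ref{rel}) for which the following orbits are active: those of $X_V$ through $C_j$ for $j\le k$, and those of $X_{\tau_j}$ through $C_j$ for $j>k$. This holds for $k=0$. Let $\alpha$ be the form obtained at stage $k-1$. Put $\tau=\tau_k$, and let $\psi^s$ be the flow of $X_\tau$ on $\{\tau\ge1\}$.

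Each $p\in C_k$ has a compact neighbourhood $U\subset\{\tau>1,\ X_V\tau\ne0\}$ and a time $T$ such that $X_\tau$ is oblique on $\psi^T(U)$. Every orbit of $X_V$ passing near $p$ meets $U\cap\{\tau=c\}$ for all $c$ in a fixed interval about $\tau(p)$. So there are finitely many such pairs $(U_i,T_i)$ and \emph{distinct} numbers $c_i>1$ such that every orbit of $X_V$ through $C_k$ meets some $U_i\cap\{\tau=c_i\}$.

Given a large $L$ and a small $\delta$, choose a function $S$ on $\R$, supported within distance $\delta$ of the $c_i$, with
\[
S(c_i)=T_i,\qquad S'(c_i)=L,\qquad |S|\le1+\max|T_i|.
\]
Put $\Phi(x)=\psi^{S(\tau(x))}(x)$. This is the time-one map of the Hamiltonian field $S(\tau)X_\tau$. It is supported in $W_\delta=\bigcup_i\{|\tau-c_i|\le\delta\}\subset\{\tau\ge1\}$. On $U_i\cap\{\tau=c_i\}$,
\[
d\Phi(X_V)=d\psi^{T_i}(X_V)+L\,(X_V\tau)\,X_\tau\circ\psi^{T_i}.
\]
Fix $L$ so large that all these vectors are oblique for $\alpha$. This choice is independent of $\delta$. The orbits of $X_V$ through $C_k$ are then active for $\Phi^*\alpha$.

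Each of the other orbits required at stage $k$ has an open segment of oblique velocities for $\alpha$. By the finiteness property, that segment has a point outside the levels $\tau=c_i$. By compactness of the $C_j$, for small $\delta$ each such orbit has an oblique velocity outside $W_\delta$. It therefore stays active.

\emph{The inequality.} Put
\[
P(x,s)=\int_0^s\alpha(X_\tau)(\psi^{s'}x)\,ds',\qquad h(x)=P(x,S(\tau(x))).
\]
Then $h\in C_c^\infty(\Omega)$ and
\[
\Phi^*\alpha-dh-\alpha=\bigl[(\psi^s)^*\alpha-\alpha-d_xP(\cdot,s)\bigr]_{s=S(\tau(x))}.
\]
No derivative of $S$ occurs on the right. So the value $e$ of this form on $X_V$ is supported in $W_\delta$ and bounded independently of $\delta$.

By (\ref{cob}), $e\sim\bar e=\int_0^1e\circ\varphi^t\,dt$, and $\bar e$ is supported in a compact set $C'\subset\Omega$ independent of $\delta$. The measure of $\{t\in[0,1]:\varphi^tx\in W_\delta\}$ is upper semicontinuous in $x$. By the finiteness property it decreases to $0$ as $\delta\to0$, and by Dini's theorem it does so uniformly on $C'$. Thus $\bar e\to0$ uniformly.

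For a suitable $h'\in C_c^\infty(\Omega)$ we have $(\Phi^*\alpha+dh')(X_V)=\alpha(X_V)+\bar e$. The left side of (\ref{rel}) has a positive minimum on $C'$, so (\ref{rel}) persists for small $\delta$.
\end{proof}

We keep the names $\alpha$ and $\beta=d\alpha$ for the modified forms. A \emph{box} is a chart $Q=D\times I\times J\subset\Omega$ with coordinates $(z,t,v)$ in which
\[
\omega=\omega_0+dt\wedge dv,\qquad V=v+\text{const},\qquad X_V=\partial_t .
\]
Here $D$ is an open ball in the standard space $(\R^{2n-2},\omega_0)$, and $I,J$ are open intervals. Every point of $\Omega$ lies in a box, by Darboux's theorem. Put $b=\beta(\partial_t,\partial_v)$. Call the box \emph{good} if one of the derivatives $\partial b/\partial z_i$ vanishes nowhere in it.

\begin{lemma}\label{boxes}
There are finitely many pairwise disjoint good boxes $Q_j=D_j\times I_j\times J_j$ such that
\[
\dv\xi\sim\sum_jX_{y_j}f_j .
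\]
Here $y_j$ is a linear function of $z$, and $f_j\in C_c^\infty(D_j\times\Delta_j)$ for an open elliptical disc $\Delta_j$ with closure in $I_j\times J_j$.
\end{lemma}

\begin{proof}
We first show that a point $p$ at which $X_V$ is oblique lies in a good box. Take a box centred at $p$. If $d_zb(0)\neq0$, shrink it. Otherwise note that $i_{\partial_t}\beta_p$ annihilates $\partial_t$ and is not a multiple of $dv$. So $\beta_p(\partial_t,X_l)\ne0$ for some linear function $l(z)$.

Change coordinates by the time-one map of the Hamiltonian $vl^2/2$. This map preserves $\omega$, $v$ and $\partial_t$. At $(z,0,0)$ the new function $b$ equals
\[
\beta_{(z,\,l(z)^2/2,\,0)}\bigl(\partial_t,\ \partial_v+l(z)X_l\bigr).
\]
Its differential at $z=0$ is $\beta_p(\partial_t,X_l)\,dl\ne0$, as required.

By Lemma \ref{transport} and a partition of unity, $\xi$ is a finite sum of fields tangent to the levels, each of which is carried into a good box by some $\varphi^T$. This flow preserves $V$ and the volume. By (\ref{cob}) we may therefore assume that each summand $\eta$ is compactly supported in a good box.

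Let $\bar\eta(z,v)$ be the integral over $t$ of the $z$-component of $\eta$. A compactly supported function in a box whose integral on every $t$-line vanishes is $\sim0$. Hence
\begin{equation}
\dv\eta\sim\sum_j\mu_j(t)\,\dv_z\bar\eta_j(z,v) \label{split}
\end{equation}
for any finite splitting $\bar\eta=\sum\bar\eta_j$ into compactly supported pieces and any $\mu_j\in C_c^\infty(I)$ of integral one.

Treat the summands $\eta$ one after another. Choose each $\bar\eta_j$ parallel to a $z$-axis and supported in a small product $D_j\times J_j$. Choose distinct times $t_j$ so that the compact transversals $\overline{D_j}\times\{t_j\}\times\overline{J_j}$ miss those chosen for earlier summands. This is possible because the earlier transversals form a compact set that meets each $t$-line discretely. Indeed, every $(z,v)$ then has a neighbourhood over which a whole interval of times is free.

Thicken all the transversals to disjoint boxes $Q_j$. They are good, being contained in good boxes with the same coordinates. Choose $\Delta_j$ to contain $(t_j,v)$ for all $v$ occurring in $\supp\bar\eta_j$, and concentrate $\mu_j$ near $t_j$. Each $\partial/\partial z_i$ is the Hamiltonian field of a linear function, so the terms of (\ref{split}) have the stated form.
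\end{proof}

\subsection{Realization of the correction}

The next lemma is the main step. A deformation in a thin ring adds a large amount $A(z)$ to the integral of $\alpha$ along an orbit entering the ring, and subtracts it when the orbit leaves. A small change of $V$ shifts $z$ between entry and exit. The product of these two effects is the required correction.

\begin{lemma}\label{plug}
Let $Q=D\times I\times J$ be a good box, and let $\Delta$, $f$, $y$ be as in Lemma \ref{boxes}. For small $\varepsilon>0$ there are modifications $\alpha_\varepsilon=\Phi^*\alpha+dh$, with $\Phi$ and $h$ supported in a fixed compact subset of $Q$, such that
\[
\alpha_\varepsilon(X_{V+\varepsilon f})\longrightarrow\alpha(X_V)+X_yf\quad\text{uniformly as }\varepsilon\to0 .
\]
\end{lemma}

\begin{proof}
Let $(\theta,\tau)$, $\theta\in\R/\mathbb Z$, be angle and action coordinates for the ellipses concentric and homothetic with $\partial\Delta$. Thus $dt\wedge dv=d\theta\wedge d\tau$ and $\Delta=\{\tau<\tau_0\}$. On each $t$-line, $\tau$ is a convex quadratic function of $t$. Put $a(z,\tau)=\int_0^1\alpha(\partial_\theta)\,d\theta$. Near $D\times\partial\Delta$ we can write
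\[
\alpha=a\,d\theta+dP+\gamma,\qquad P=\int_0^\theta(\alpha(\partial_\theta)-a)\,d\theta,\qquad\gamma(\partial_\theta)=0 .
\]

By Stokes' theorem, $a_0(z):=a(z,\tau_0)=\pm\int_\Delta b\,dt\,dv$. As the box is good, one component of $X_{a_0}$ vanishes nowhere on $D$. Let $D'\subset D$ be a closed ball whose interior contains the projection of $\supp f$. The equation $X_{a_0}u=-y$ has a solution near $D'$. To obtain one, divide by the nonvanishing component, cut off the other components and the right side away from $D'$, and integrate from a coordinate hyperplane. Adding a constant, assume $u>0$ near $D'$. Take $q\in C_c^\infty(D)$ equal to $\sqrt{2u}$ near $D'$. Then
\begin{equation}
q\,X_qa_0=X_ua_0=y\quad\text{on }D'. \label{q}
\end{equation}

Fix $\kappa\in C_c^\infty(-1,1)$ with $\int\kappa'^2=1$, and put $k(\tau)=\varepsilon\kappa((\tau-\tau_0)/\varepsilon^3)$. Then
\begin{equation}
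k=O(\varepsilon),\qquad\int|k'|\,d\tau=O(\varepsilon),\qquad\int k'^2\,d\tau=\varepsilon^{-1}. \label{k}
\end{equation}
Let $\Phi$ be the time-one map of the Hamiltonian $q(z)k(\tau)$. Explicitly,
\[
\Phi(z,\theta,\tau)=(\zeta,\ \theta+q(z)k'(\tau),\ \tau),
\]
where $\zeta=\zeta(z,\tau)$ is the image of $z$ under the flow of $X_q$ for time $k(\tau)$. The map is supported in $W=\supp q\times\{|\tau-\tau_0|\le\varepsilon^3\}$. Since $z$ is constant on $t$-lines,
\begin{equation}
\bigl(\Phi^*\alpha-\alpha-d(P\circ\Phi-P)\bigr)(\partial_t)=q\,a(\zeta,\tau)\,k''\,\tau_t+e, \label{main}
\end{equation}
where $e$ is supported in $W$ and is given by
\[
e=\bigl(a(\zeta,\tau)-a(z,\tau)\bigr)\theta_t+\bigl[\gamma_{\Phi(x)}(k'X_q+\partial_\tau)-\gamma_x(\partial_\tau)\bigr]\tau_t .
\]
Thus $|e|\le C\varepsilon+C(1+|k'|)|\tau_t|$ on $W$, with $C$ independent of $\varepsilon$. Each $t$-line has at most two intervals of monotonicity of $\tau$. By (\ref{k}), the primitive $E=\int_{\inf I}^te\,dt$ is therefore uniformly $O(\varepsilon)$.

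The first term on the right of (\ref{main}) equals $-\partial_tA$, where
\[
A(z,\tau)=q(z)\int_\tau^\infty a(\zeta(z,s),s)\,k''(s)\,ds .
\]
This function vanishes for $\tau\ge\tau_0+\varepsilon^3$ and is independent of $\tau$ for $\tau\le\tau_0-\varepsilon^3$. So $A\in C_c^\infty(Q)$. In the inner region, integration by parts gives
\[
A=-q(z)\int\bigl[(X_qa)(\zeta,s)\,k'(s)^2+(\partial_\tau a)(\zeta,s)\,k'(s)\bigr]ds .
\]
As $\varepsilon\to0$, the maps $\zeta(\cdot,s)$ tend to the identity in $C^1$, uniformly in $s$. By (\ref{q}) and (\ref{k}), in the inner region
\begin{equation}
\varepsilon A\longrightarrow-y\quad\text{in }C^1(D'). \label{A}
\end{equation}

Fix $\chi\in C_c^\infty(Q)$, independent of $\varepsilon$, equal to $1$ near $\supp q\times\partial\Delta$ and to $0$ near $\supp f$. Define
\[
\alpha_\varepsilon=\Phi^*\alpha+d\bigl(P-P\circ\Phi+A-\chi E\bigr).
\]
For small $\varepsilon$ we have $\chi e=e$, so (\ref{main}) gives $\alpha_\varepsilon(\partial_t)=\alpha(\partial_t)-E\,\partial_t\chi$. Near $\supp f$ we have $\alpha_\varepsilon=\alpha+dA$. Consequently
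\[
\alpha_\varepsilon(X_{V+\varepsilon f})=\alpha(X_V)-E\,\partial_t\chi+\varepsilon\alpha(X_f)+X_f(\varepsilon A).
\]
The two middle terms are $O(\varepsilon)$. By (\ref{A}) the last term tends uniformly to $-X_fy=X_yf$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{bdry}]
The case $n=1$ was settled after Lemma \ref{relax}. Let $n\ge2$, and let $\alpha$ and $V$ be as given by Lemma \ref{flux}. By Lemmas \ref{relax}--\ref{boxes}, a modification $\alpha'$ satisfies
\[
\alpha'(X_V)+\sum_jX_{y_j}f_j>0\quad\text{on }\Omega .
\]
Apply Lemma \ref{plug} to $\alpha'$ in each of the disjoint boxes. All changes occur in a fixed compact subset of $\Omega$. For small $\varepsilon$ we thus obtain a modification $\Psi^*\alpha+dh$ that is positive on $X_{V'}$ throughout $\Omega$, where $V'=V+\varepsilon\sum f_j$.

Put $\widetilde V=V'\circ\Psi^{-1}$ and $\tilde h=h\circ\Psi^{-1}$. Since $\Psi$ is symplectic,
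\[
(Z-X_{\tilde h})\widetilde V=(\alpha+d\tilde h)(X_{\widetilde V})>0\quad\text{on }\Omega .
\]
In particular $\widetilde V$ has no critical point in $\Omega$. Near $\partial M$ and near the critical points of $V$ we have $\widetilde V=V$ and $\tilde h=0$. Lemma \ref{metric} gives $Z-X_{\tilde h}=\grad_g\widetilde V$. Together with the Hamiltonian field added in Lemma \ref{flux}, this is (\ref{dec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Suppose that (\ref{dec}) holds and $\dv K\equiv0$. Then $\grad_gV$ has zero divergence, so $\int|\grad_gV|_g^2=\int\dv(V\grad_gV)=0$ and $K=X_H$. Conversely, a Hamiltonian field has a representation with $V=0$.

Now let $\rho\not\equiv0$. Since $\int\rho=0$, the function $\rho$ changes sign, and $\beta$ is not a constant multiple of $\omega$. By (\ref{meet}) there is $p\in G$ with $\rho(p)<0$. By Lemma \ref{linear} we may assume that $p$ is a zero of $Z$ with distinct negative eigenvalues.

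In diagonalizing coordinates take a closed ball $B=\{|x|\le r\}\subset G$ on which $Z|x|^2<0$ off the centre. The complement of the interior of $B$ satisfies the hypotheses of Theorem \ref{bdry}. Apply that theorem with $V_0=2n+r^2-|x|^2$ near $\partial B$. Extend $V$ over $B$ by the same formula, and extend $H$ by zero. Lemma \ref{metric} gives a suitable metric near $B$, and a partition of unity joins it to the one outside. The resulting $V$ has one local minimum and one local maximum.
\end{proof}

\begin{proof}[Proof of the Corollary]
Only the case $K\not\equiv0$, $\dv K\equiv0$ remains. In a flow box of $K$ choose a compactly supported field $Y$ with $K(\dv Y)\not\equiv0$, and let $\psi^\varepsilon$ be its flow. The divergence of $K$ with respect to the volume of $(\psi^\varepsilon)^*\omega$ is $\varepsilon K(\dv Y)+O(\varepsilon^2)$. So Theorem \ref{closed} applies to this form for all small $\varepsilon\ne0$.
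\end{proof}

The hypothesis on $L_K\omega$ in Theorem \ref{bdry} cannot be dropped. McDuff \cite{Mc} constructed a compact connected $4$-manifold with disconnected boundary and an outward field $Z$ satisfying $L_Z\omega=\omega$. Every $Z+X_H$ satisfies the same equation, so the stable subspaces of its hyperbolic zeros are isotropic. A Morse potential as in the theorem would have indices at most $2$, which would force the boundary to be connected.

Nor can the metric be prescribed together with $\omega$. On the standard flat torus, the Jacobian matrix of $-\nabla V+X_H$ is a symmetric matrix plus an element of $\mathfrak{sp}(2n)$. Such sums form a subspace of codimension $n^2-n$, so for $n\ge2$ there is already a pointwise obstruction.

\section{Single-well potential formation}

The network of \cite{PG} has two groups of neurons, coupled symmetrically within each group and antisymmetrically between the groups. Its vector field has the form
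\begin{equation}
K=-\nabla U-J\nabla H_0,\qquad U(u)=\frac14\sum_ib_iu_i^4+\frac12\langle Bu,u\rangle, \label{net}
\end{equation}
where $B$ is symmetric, $J$ is a constant skew-symmetric matrix and $H_0$ is quadratic. We take $b_i>0$ and $J$ invertible. Then $u\in\R^{2n}$, and $X_H=-J\nabla H$ for a constant symplectic form. It is noted in \cite{PG} that the representation (\ref{net}) is not unique. Theorem \ref{bdry} shows how far it can be changed while $J$ is kept fixed.

\begin{proposition}
Let $U$ be a function on $\R^{2n}$ tending to $+\infty$ at infinity, and let $\{U\le c\}$ be a smooth closed ball. Let $K_0$ be a vector field with $K_0U<0$ on $\{U\ge c\}$, whose divergence is not constant on the ball. Then $K_0=-\grad_gV+X_h$, where $h=0$ and $V=U$ outside the ball, and $V$ has exactly one critical point. In particular $K_0-X_h$ has a globally asymptotically stable equilibrium.
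\end{proposition}

\begin{proof}
Since the divergence is not constant, $L_{K_0}\omega$ is not a constant multiple of $\omega$ on the ball. The ball carries an ordered Morse function with one critical point that equals $U-c+2n$ near the boundary. Apply Theorem \ref{bdry} and add $c-2n$ to the potential. Extend the potential by $U$ and the Hamiltonian by zero, and extend the metric as in Lemma \ref{metric}. The function $V$ is then a proper strict Lyapunov function for $K_0-X_h$.
\end{proof}

This is a nonlinear and global counterpart of the Hamiltonian stabilization of \cite{DF}.

For the network, take $K_0=-\nabla U$. We have $\langle u,\nabla U\rangle>0$ for large $|u|$, so the high sublevel sets of $U$ are smooth balls containing all its critical points. The divergence $-3\sum b_iu_i^2-\operatorname{tr}B$ is not constant. Outside the ball the Euclidean metric already satisfies the required equation and can be kept. Hence, for all values of the synaptic weights,
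\[
K=-\grad_gV-J\nabla(H_0+h),
\]
where $g$, $V$ and $H_0+h$ agree with the original data outside a compact set, and $V$ has a single critical point. For $b_i=1$ and $B=-I$, the original potential $U$ has $2^{2n}$ local minima. So the number of potential wells of such a network is not determined by its flow and its Poisson structure, even when all the data are fixed near infinity.

\end{document}
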